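\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\alg}{\mathrm{alg}}

\title{\'Ez fields are not closed under elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A large field is \'ez if each of its definable sets is a finite union of \'etale open subsets of Zariski closed sets. Walsberg and Ye introduced this class as a common setting for the topological study of logically tame fields. We prove that it is not closed under elementary equivalence. More precisely, we construct a decidable \'ez field with an elementary extension that defines an infinite, closed, nowhere dense subset of the line. The extension is large and algebraically bounded, so a large field can fail to be \'ez without defining a proper infinite subfield.
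\end{abstract}

\maketitle

\section{Introduction}

Definable sets in the real and $p$-adic fields are built from open subsets of algebraic sets. The \'etale open topology of Johnson, Tran, Walsberg and Ye \cite{JTWY} makes it possible to ask for the same description over any field that is large in the sense of Pop \cite{Pop}. Walsberg and Ye \cite{WY} call the large fields that admit this description \emph{\'ez}. They show that the class contains all model complete large fields, all henselian fields of characteristic zero, and all perfect Frobenius fields. They also prove that \'ez fields are algebraically bounded and that their definable functions are generically continuous.

This paper concerns two questions about the class, both of which have to our knowledge remained open. The first is whether being \'ez depends only on the theory of a field. This matters in applications: for instance, Castle, Hasson and Ye \cite{CHY} work with \'ez fields that are $\aleph_1$-saturated. The second is what can prevent a large field from being \'ez. Walsberg notes in \cite{Wa} that the only obstruction known to him is a proper infinite definable subfield. There is also an informal conjecture that the known logically tame perfect large fields are all \'ez \cite{WY,Wb}. One may therefore ask whether a precise tameness condition, such as algebraic boundedness together with decidability, suffices.

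We recall the definitions. A field $K$ is \textbf{large} if every $K$-curve with a smooth $K$-point has infinitely many $K$-points. For a $K$-variety $V$, the \textbf{\'etale open topology} on $V(K)$ has as a basis the sets $f(W(K))$, where $f\colon W\to V$ is \'etale. A subset of $K^m$ is \textbf{\'ez} if it is a finite union of definable \'etale open subsets of Zariski closed sets. Thus an \'ez subset of $K$ is the union of an open set and a finite set. The field $K$ is \textbf{\'ez} if it is large and all definable subsets of all $K^m$ are \'ez. Parameters are allowed throughout.

Following \cite{vdD}, a field $K$ is \textbf{algebraically bounded} if for every definable $D\subseteq K^m\times K$ there are finitely many polynomials $f_j(\bar x,y)$ over $K$ such that each finite fiber $D_{\bar a}$ lies in the zero set of some nonzero $f_j(\bar a,y)$.

Both questions are settled by one example.

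\begin{thm}\label{Main}
There is a countable field $K$ of characteristic zero such that:
\begin{enumerate}[\rm(1)]
\item $K$ is \'ez, and its theory is decidable;
\item every $\aleph_1$-saturated elementary extension $K^*$ of $K$ defines an infinite subset of $K^*$ that is closed and has empty interior in the \'etale open topology.
\end{enumerate}
In particular $K^*$ is not \'ez, although it is large, decidable and algebraically bounded, and has no proper infinite definable subfield.
\end{thm}

The failure comes from a lack of uniformity. To say that a definable set is open is to say that each of its points has an \'etale neighborhood inside the set, with no bound on the complexity of the neighborhood. Over the real or $p$-adic field a single definable family of neighborhoods suffices, so openness is a first-order condition. Our field defines a set $X\subseteq K^2$ that is a union of open boxes $B_1,B_2,\dots$, whose sides are cut out by curves of growing genus. An elementary extension has points of $X$ that lie in none of the boxes. Most of the work goes into showing that no other definable set prevents $K$ from being \'ez.

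The closest earlier construction is that of the \textbf{curve-excluding fields} of Johnson and Ye \cite{JY}, which are existentially closed subject to a fixed curve having no points. Those fields are model complete after naming constants, so the large ones are \'ez. We take from \cite{JY} the idea of axiomatizing existential closedness by bounding the degrees of maps to curves of genus at least two. We exclude a whole family of curves, indexed by a predicate that is generic in the spirit of \cite{CP}. Rigid curves were used to code graphs in fields in \cite{MPSS}, and the treatment of regular extensions by root predicates is classical \cite{FJ}.

\section{Preliminaries}

All fields have characteristic zero. Hence an extension $F/L$ is regular exactly when $L$ is relatively algebraically closed in $F$. We use the standard facts on regular extensions and linear disjointness from \cite{FJ} freely.

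\subsection{The \'etale open topology}

Topological terms applied to sets of $K$-points refer to the \'etale open topology. We need the following facts from \cite{JTWY}. Morphisms induce continuous maps on $K$-points, \'etale morphisms induce open maps, and open and closed immersions induce open and closed embeddings. In particular, every coset of the group of nonzero squares is open in $K$.

The next lemma is a form of Krasner's lemma; compare \cite{Wa}.

\begin{lem}\label{lem:clopen}
Let $\pi\colon Z\to W$ be a finite \'etale morphism of $K$-varieties. If $Y\subseteq Z(K)$ is clopen, then $\pi(Y)$ is clopen in $W(K)$.
\end{lem}

\begin{proof}
The set $\pi(Y)$ is open because $\pi$ is \'etale. Let $w\in W(K)\setminus\pi(Y)$. The scheme
\[
I=\operatorname{Isom}_W(Z_w\times_K W,\,Z)
\]
is finite \'etale over $W$, and the identity of $Z_w$ is a $K$-point $\iota$ of $I$ above $w$. For each of the finitely many $z\in Z_w(K)$, let $\sigma_z\colon I\to Z$ be evaluation at $z$. If $\iota'\in I(K)$ lies above $w'$, then the $K$-points of $Z$ above $w'$ are exactly the points $\sigma_z(\iota')$. The set of $\iota'$ with $\sigma_z(\iota')\notin Y$ for all $z$ is open and contains $\iota$. Its image in $W(K)$ is an open neighborhood of $w$ that misses $\pi(Y)$.
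\end{proof}

\subsection{Curves and squares}

A \emph{function field} over $L$ is a finitely generated regular extension $F/L$ of transcendence degree one. We write $g(F)$ for its genus. For $x\in F$ we write $\deg x$ for the degree of the pole divisor of $x$. This is $[F:L(x)]$ if $x\notin L$, and $0$ otherwise. We use three standard facts \cite{St}.
\begin{itemize}
\item (Riemann--Hurwitz) If $F'\subseteq F$ are function fields over $L$, then
\[
g(F)-1\geq [F:F']\,(g(F')-1).
\]
\item (Riemann's inequality) If $F=L(x,x')$ with $x,x'\notin L$, then
\[
g(F)\leq(\deg x-1)(\deg x'-1).
\]
\item A curve of positive genus gains no points in a purely transcendental extension.
\end{itemize}

For $n\geq0$, set
\[
h_n(t)=t^{40n+22}-t-1.
\]
By \cite{Os}, the Galois group of $h_n$ over $\Q$ is the full symmetric group on its roots. In particular, $h_n$ is irreducible over every regular extension of $\Q$. The curve $y^2=h_n(x)$ has genus $20n+10$.

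\begin{lem}[Rigidity]\label{lem:rigid}
Let $L/\Q$ be regular, let $s$ be transcendental over $L$, and let $x\in L(s)$. If $h_n(x)h_n(s)$ is a square in $L^{\alg}(s)$, then $x=s$.
\end{lem}

\begin{proof}
We have $h_n(x)\neq0$, and $h_n(s)$ is not a square, so $x\notin L$. The field $F=L^{\alg}(s,\sqrt{h_n(s)})$ contains $L^{\alg}(x,\sqrt{h_n(x)})$, which has the same genus. By Riemann--Hurwitz the two fields are equal. Hence $x=\mu(s)$ for some $\mu\in\mathrm{PGL}_2(L)$.

Comparing the branch points of $F$ in the coordinates $s$ and $x$, we see that $\mu$ permutes the roots of $h_n$. So $\mu$ is defined over $\Q^{\alg}\cap L=\Q$. The permutation it induces therefore commutes with the full symmetric group, and is trivial. Thus $\mu$ is the identity.
\end{proof}

The following is a case of the well-known fact that a map from a product to a curve of genus at least two factors through one of the projections.

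\begin{lem}\label{lem:product}
Let $L_1,L_2$ be linearly disjoint regular extensions of $L_0$, and let $H\in L_0[t]$ be squarefree of degree at least $6$. If $x,y\in L_1L_2$ and $y^2=H(x)$, then $x\in L_1\cup L_2$.
\end{lem}

\begin{proof}
We may assume that $x\notin L_0$ and that each $L_i/L_0$ is finitely generated. Choose a smooth projective model $V_i$ of $L_i/L_0$. The pair $(x,y)$ gives a rational map from $V_1\times V_2$ to the smooth projective model of $y^2=H(x)$. The forms $dx/y$ and $x\,dx/y$ are regular on this curve, and the map is defined outside codimension two. Hence their pullbacks are regular on $V_1\times V_2$. By the K\"unneth formula,
\[
dx/y=\eta_1+\eta_2,\qquad x\,dx/y=\eta_1'+\eta_2',
\]
where $\eta_i,\eta_i'$ come from $V_i$. The cotangent sheaf of the product is a direct sum, so $\eta_i'=x\eta_i$ for $i=1,2$. Since $dx\neq0$, some $\eta_i$ is nonzero. Comparing coefficients in a basis of $\Omega_{L_i/L_0}$ gives $x\in L_i$.
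\end{proof}

\begin{lem}\label{lem:simple}
Let $L_1,L_2$ be linearly disjoint regular extensions of $L_0$, and let $v\in L_2\setminus L_0$. Suppose that $Q\in L_1[t]$ has a simple root $r$ that is transcendental over $L_0$. Then $Q(v)$ is not a square in $L_1^{\alg}L_2$.
\end{lem}

\begin{proof}
We may assume that $L_2=L_0(V)$ for a geometrically integral variety $V$. After shrinking $V$, we may also assume that $v\colon V\to\A^1$ is a smooth morphism. Its image is a nonempty open subvariety defined over $L_0$, and so contains $r$. Thus the divisor $v=r$ on $V\times_{L_0}L_1^{\alg}$ is nonempty and reduced. The function $Q(v)$ vanishes to order exactly one along each of its components.
\end{proof}

\begin{lem}\label{lem:trinomial}
Let $Q=t^7+pt+q$ with $p\neq0$. Then $Q$ has seven simple roots, or five simple roots and one double root. The set of simple roots determines $Q$, and the field it generates contains $p$ and $q$.
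\end{lem}

\begin{proof}
A multiple root $r$ satisfies $0=7Q(r)-rQ'(r)=6pr+7q$, so there is at most one. It is nonzero because $Q'(0)=p$, and hence $Q''(r)\neq0$. Finally, the roots sum to zero, so $-2r$ is the sum of the simple roots.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $f\in L[u,v]$ be absolutely irreducible of total degree $e$, and let $F$ be the function field of the curve $f=0$. Every $x\in F$ with $\deg x\leq d$ is a quotient of two polynomials in $u,v$ of total degree at most $d+e$.
\end{lem}

\begin{proof}
Assume $x\neq0$ and put $m=d+e$. Let $R\subseteq F$ be the image of the space of polynomials of degree at most $m$. Then
\[
\dim_L R=\binom{m+2}{2}-\binom{m-e+2}{2}=me-\frac{e(e-3)}2 .
\]
Let $\Delta$ be the pole divisor of a general linear combination of $u$ and $v$. It has degree at most $e$ and bounds the poles of both $u$ and $v$. The poles of the elements of $R+xR$ are bounded by $m\Delta+(x)_\infty$. Therefore
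\[
\dim_L(R+xR)\leq me+d+1<2\dim_L R,
\]
and so $R\cap xR\neq0$.
\end{proof}

\subsection{Construction of the theory}

Let $\alpha_0,c_0,\alpha_1,c_1,\dots$ be algebraically independent over $\Q$. Set
\[
k_n=\Q(\alpha_j,c_j:j<n),\qquad k=\bigcup_n k_n,\qquad H_n(t)=c_n\,h_n(t-\alpha_n).
\]
For a field $L$ containing $\alpha_n$ and $c_n$, let
\[
S_n(L)=\{x\in L: H_n(x)\text{ is a square in }L\}.
\]
We count $0$ as a square. If $L/\Q$ is regular, then $H_n$ has no zero in $L$, so $S_n(L)$ is clopen.

\begin{lem}\label{lem:S}\leavevmode
\begin{enumerate}[\rm(1)]
\item If $F/L$ is regular, then $S_n(F)\cap L=S_n(L)$. If $F/L$ is purely transcendental, then $S_n(F)=S_n(L)$.
\item If $F$ is a function field over $L$ and $x\in S_n(F)\setminus L$, then $\deg x=2m$ for an integer $m\geq1$ with $m(20n+9)\leq g(F)-1$.
\item If $E/\Q$ is regular, $\alpha_n\in E$, and $c_n$ is transcendental over $E$, then $S_n(E(c_n))=\emptyset$. In particular $S_n(k)=\emptyset$.
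\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because square roots are algebraic and the curve $y^2=H_n(x)$ has positive genus. For (2), apply Riemann--Hurwitz to $L(x,\sqrt{H_n(x)})\subseteq F$.

For (3), let $x\in S_n(E(c_n))$. Then $h_n(x-\alpha_n)$ is a square in $E(\sqrt{c_n})$, which is purely transcendental over $E$. Hence $x\in E$. But then $H_n(x)\in c_nE^\times$, which contains no square of $E(c_n)$.
\end{proof}

For $i\geq1$, define the \emph{boxes}
\[
B_i(L)=\bigl(S_0(L)\cap S_{2i-1}(L)\bigr)\times\bigl(S_0(L)\cap S_{2i}(L)\bigr),
\]
and put $B(L)=\bigcup_{i\geq1}B_i(L)$. Finally, let
\[
P(s,a,b)=s^7+a^7+2b^7+sab.
\]

\begin{defn}
A \emph{marked field} is a regular extension $L$ of $k$ together with a set $X_L\subseteq L^2$ such that:
\begin{itemize}
\item[(A1)] $B(L)\subseteq X_L\subseteq S_0(L)^2$;
\item[(A2)] if $s\in S_0(L)$ and $(a,b)\in X_L$, then $P(s,a,b)$ is not a square in $L$.
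\end{itemize}
A marked field $F$ is a \emph{marked extension} of $L$ if $F/L$ is regular and $X_F\cap L^2=X_L$.
\end{defn}

By Lemma~\ref{lem:S}, the pair $(k,\emptyset)$ is a marked field, and every marked field $L$ is a marked extension of it. Moreover, the elements of $S_0(L)$ are transcendental over $k$, and in particular nonzero. Any relatively algebraically closed subfield of $L$ containing $k$ is a marked field with the induced relation.

Let $\calL$ be the language of rings with constants for the elements of $k$ and a binary predicate $X$. Let $\calL^+$ be its definitional expansion by the \emph{root predicates}
\[
\exists w\ (w^m+x_{m-1}w^{m-1}+\dots+x_0=0),\qquad m\geq1.
\]
Marked fields form an elementary class, and marked extensions are exactly the $\calL^+$-extensions within this class. Each $S_n$ is quantifier-free definable in $\calL^+$.

\begin{defn}
A marked field is \emph{generic} if it is existentially closed, as an $\calL^+$-structure, in each of its marked extensions of transcendence degree one.
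\end{defn}

The union of a chain of marked extensions is a marked field. By the usual chain argument, every marked field therefore has a generic marked extension. We will show that the generic marked fields are the models of a theory $T$ with the following properties:
\begin{itemize}
\item[(P1)] $T$ is complete and decidable, and $X$ is definable in the underlying field;
\item[(P2)] if $K\models T$ and $X_K=B(K)$, then the field $K$ is \'ez;
\item[(P3)] some model $K$ of $T$ satisfies $X_K=B(K)$.
\end{itemize}

\section{Definable sets in generic marked fields}

\subsection{Marked extensions}

We need four ways of extending a marked field.

\begin{lem}[Amalgamation]\label{lem:amalg}
Let $L_1,L_2$ be marked extensions of $L_0$ that are linearly disjoint over $L_0$. Put $L=L_1L_2$ and $X_L=X_{L_1}\cup X_{L_2}\cup B(L)$. Then $L$ is a marked extension of both $L_1$ and $L_2$.
\end{lem}

\begin{proof}
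Each $L/L_i$ is regular and $L_1\cap L_2=L_0$, so $X_L\cap L_i^2=X_{L_i}$. Condition (A1) is clear.

Let $s\in S_0(L)$ and $(a,b)\in X_L$. By Lemma~\ref{lem:product}, each of $s,a,b$ lies in $L_1\cup L_2$. If all three lie in one $L_i$, then $P(s,a,b)$ is not a square in $L_i$, and hence not in $L$.

Otherwise we may assume that two entries of $(s,a,b)$ lie in $L_1$, that they are not both in $L_0$, and that the remaining entry $v$ lies in $L_2\setminus L_0$. Up to a nonzero rational factor,
\[
P(s,a,b)=v^7+pv+q,
\]
where $p,q\in L_1$ are polynomials in the other two entries and $p\neq0$. Those two entries are algebraic over $\Q(p,q)$: suitable nonzero rational multiples of their seventh powers have sum $q$ and product in $\Q p^7$. So $p$ and $q$ are not both algebraic over $L_0$. By Lemma~\ref{lem:trinomial}, the polynomial $t^7+pt+q$ has a simple root transcendental over $L_0$. Lemma~\ref{lem:simple} now gives (A2).
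\end{proof}

\begin{lem}[Curves with a point]\label{lem:point}
Let $L$ be a marked field, and let $F$ be a function field over $L$ that has a place with residue field $L$. Then $X_F=X_L\cup B(F)$ makes $F$ a marked extension of $L$.
\end{lem}

\begin{proof}
Only (A2) needs proof. Let $x\in S_n(F)$. If $x$ had a pole at the place, then the square $H_n(x)/x^{40n+22}$ would have residue $c_n$. This is impossible, since $L/k$ is regular and $c_n$ is not a square in $k$. So $x$ has a residue $\tilde x$, and $\tilde x\in S_n(L)$.

Now let $s\in S_0(F)$ and $(a,b)\in X_F$. Then $\tilde s\in S_0(L)$ and $(\tilde a,\tilde b)\in X_L\cup B(L)=X_L$. The residue of $P(s,a,b)$ is therefore not a square, and so neither is $P(s,a,b)$.
\end{proof}

\begin{lem}[Adding a pair]\label{lem:pair}
Let $L$ be a marked field, let $s$ be transcendental over $L$, and let $F=L(s,\sqrt{H_0(s)})$. Then $S_n(F)=S_n(L)$ for all $n\geq1$. The choice $X_F=X_L$ makes $F$ a marked extension of $L$, and so does $X_F=X_L\cup\{(s,b)\}$ for any $b\in S_0(L)$.
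\end{lem}

\begin{proof}
We have $g(F)=10$. By Lemma~\ref{lem:S}(2), the first claim holds, and every $x\in S_0(F)\setminus L$ has degree $2$. Riemann's inequality excludes $L(s,x)=F$, so $L(x)=L(s)$. The square roots of $H_0(x)$ and $H_0(s)$ then generate the same quadratic extension of $L(s)$, so $H_0(x)H_0(s)$ is a square in $L(s)$. Lemma~\ref{lem:rigid}, applied to $x-\alpha_0$ and $s-\alpha_0$, gives $x=s$.

Thus $S_0(F)=S_0(L)\cup\{s\}$ and $B(F)=B(L)$, which gives (A1). In every instance of (A2) that involves $s$, the value of $P$ is a polynomial of degree $7$ in $s$ over $L$. A nonzero polynomial that is a square in $F$ lies in the square class of $1$ or of $H_0(s)$ in $L(s)$, and so has even degree. The remaining instances of (A2) hold because they hold in $L$.
\end{proof}

\begin{lem}[Adding a witness]\label{lem:witness}
Let $L$ be a marked field and let $(a,b)\in S_0(L)^2\setminus X_L$. Let $s$ be transcendental over $L$, and put
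\[
F=L\bigl(s,\sqrt{H_0(s)},\sqrt{P(s,a,b)}\bigr).
\]
Then $X_F=X_L$ makes $F$ a marked extension of $L$.
\end{lem}

\begin{proof}
Write $H=H_0(s)$ and $Q=P(s,a,b)$. The polynomial $H$ is irreducible over $L$ of degree $22$, so it is coprime to $Q$. By Lemma~\ref{lem:trinomial}, $Q$ has $2\gamma+1$ roots of odd multiplicity, where $\gamma\in\{2,3\}$. Hence $F/L$ is regular, and $\bar F=L^{\alg}F$ is a biquadratic extension of $L^{\alg}(s)$. Its three quadratic subextensions are generated by $\sqrt H$, $\sqrt Q$ and $\sqrt{HQ}$, and have genus $10$, $\gamma$ and $11+\gamma$ respectively. There are $24+2\gamma$ branch points, each with inertia of order two. The Riemann--Hurwitz formula gives
\[
g(F)=21+2\gamma\in\{25,27\}.
\]
By Lemma~\ref{lem:S}(2), we have $S_n(F)=S_n(L)$ for $n\geq1$. Thus $B(F)=B(L)$, and (A1) holds.

We claim that $S_0(F)=S_0(L)\cup\{s\}$. Let $x\in S_0(F)\setminus L$. Lemma~\ref{lem:S}(2) gives $\deg x\in\{2,4\}$. Degree $2$ would force $g(F)=10$, so $\deg x=4$. Hence $F'=L^{\alg}(s,x)$ has the same degree $e\in\{1,2,4\}$ over $L^{\alg}(s)$ and over $L^{\alg}(x)$. Riemann's inequality gives $g(F')\leq(e-1)^2$, and the genera computed above rule out $e=2$ and $e=4$. So $L^{\alg}(x)=L^{\alg}(s)$, and
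\[
x\in F\cap L^{\alg}(s)=L(s).
\]
Now $L^{\alg}(x,\sqrt{H_0(x)})$ is a quadratic subextension of genus $10$, so it is the one generated by $\sqrt H$. Lemma~\ref{lem:rigid} gives $x=s$, proving the claim.

It remains to show that $Q_1=P(s,a_1,b_1)$ is not a square in $F$ when $(a_1,b_1)\in X_L$. Suppose that it is. Then its square class in $L(s)$ is that of $1$, $H$, $Q$ or $HQ$. Since $Q_1$ has odd degree and is coprime to $H$, it is the class of $Q$. By Lemma~\ref{lem:trinomial}, the two polynomials have the same simple roots and are therefore equal. So $ab=a_1b_1$ and $a^7+2b^7=a_1^7+2b_1^7$, whence
\[
\{a^7,2b^7\}=\{a_1^7,2b_1^7\}.
\]
All four elements $a,b,a_1,b_1$ are nonzero, and $L$ contains neither a seventh root of $2$ nor a nontrivial seventh root of unity. Therefore $(a,b)=(a_1,b_1)\in X_L$, a contradiction.
\end{proof}

\begin{prop}\label{prop:X}
Let $K$ be a generic marked field. Then $K$ is large, $X_K$ is closed in $K^2$, and
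\[
X_K=\{(a,b)\in S_0(K)^2: P(s,a,b)\text{ is a nonsquare for all }s\in S_0(K)\}.
\]
In particular, $X$ is defined in all generic marked fields by one ring formula with parameters $\alpha_0,c_0$.
\end{prop}

\begin{proof}
Let $V$ be an integral $K$-curve with a smooth $K$-point. Then $K(V)$ is a function field as in Lemma~\ref{lem:point}, so $K$ is existentially closed in $K(V)$. Hence $V(K)$ is infinite, and $K$ is large.

Let $(a,b)\in S_0(K)^2\setminus X_K$. By Lemma~\ref{lem:witness} and genericity, there is $s\in S_0(K)$ such that $P(s,a,b)$ is a nonzero square. Together with (A1) and (A2), this proves the displayed equality. The pairs $(a',b')$ for which $P(s,a',b')$ is a nonzero square form an open neighborhood of $(a,b)$ that misses $X_K$. Since $S_0(K)^2$ is closed, so is $X_K$.
\end{proof}

\subsection{Axioms}

\begin{prop}\label{prop:axioms}
The generic marked fields are the models of a computably axiomatizable $\calL$-theory $T$.
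\end{prop}

\begin{proof}
Irreducibility of polynomials over $k$ is decidable, so the class of marked fields is computably axiomatizable. Let $K$ be a marked field. A \emph{problem} over $K$ consists of:
\begin{itemize}
\item an absolutely irreducible $f\in K[u,v]$, with function field $F$;
\item a polynomial $g\in K[u,v]$ not divisible by $f$;
\item finite lists $\Gamma^+$ and $\Gamma^-$ of pairs from $F$, and a finite list $\Pi$ of nonconstant monic polynomials over $F$.
\end{itemize}
All elements of $F$ in these lists are given in the form $r/g$ with $r\in K[u,v]$. The problem is \emph{admissible} if
\[
X_F:=X_K\cup\Gamma^+\cup B(F)
\]
makes $F$ a marked extension of $K$, no member of $\Gamma^-$ lies in $X_F$, and no member of $\Pi$ has a root in $F$. A \emph{solution} is a point of $K^2$ with $f=0\neq g$ at which the members of $\Gamma^+$ specialize into $X_K$, those of $\Gamma^-$ specialize outside $X_K$, and those of $\Pi$ specialize to polynomials with no root in $K$.

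\medskip
\noindent\textbf{Genericity means that all admissible problems have solutions.}
Having a solution is an existential $\calL^+$-condition, and for an admissible problem it holds in $F$. This gives one direction.

For the other, take a conjunction of $\calL^+$-literals over $K$ that is satisfied by a tuple in a marked extension $L$ of transcendence degree one. Choose a function field $F\subseteq L$ over $K$ that contains the tuple, a root for each positive root literal, and square roots of $H_0(a)$ and $H_0(b)$ for each positive literal $X(a,b)$. Present $F$ by a plane curve. Let $\Gamma^+$, $\Gamma^-$ and $\Pi$ record the positive $X$-literals, the negative $X$-literals and the negative root literals. Choose $g$ so that, where $g\neq0$, all the chosen elements are defined and the inequations in the conjunction hold.

We have $X_F\subseteq X_L\cap S_0(F)^2$, and so this problem is admissible. Specializing the tuple at a solution satisfies the conjunction in $K$.

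\medskip
\noindent\textbf{Admissibility is first order.}
Fix $N$, and consider the problems in which all degrees of polynomials and all lengths of lists are at most $N$. Absolute irreducibility of $f$ and the condition $f\nmid g$ are effectively first order in the coefficients.

The genus of $F$ is at most $N^2$. By Lemma~\ref{lem:S}(2), we have $S_n(F)=S_n(K)$ for $n>N^2$, and every element of any $S_n(F)$ has degree at most $2N^2$. In particular,
\[
X_F=X_K\cup\Gamma^+\cup\bigcup_{i\leq N^2}B_i(F).
\]
Recall that $\deg(x+x')$ and $\deg(xx')$ are at most $\deg x+\deg x'$, and that $\deg x^{-1}=\deg x$. Also, the degree of a root of a monic polynomial is at most the sum of the degrees of its coefficients. So we can compute from $N$ a bound on the degrees of all of the following elements of $F$:
\begin{itemize}
\item the members of the sets $S_n(F)$ and the coordinates of members of $\Gamma^+\cup\Gamma^-$;
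\item the square roots of the values at these elements of $P$ and of the $H_n$ with $n\leq2N^2$;
\item the roots of the members of $\Pi$.
\end{itemize}
The definition of admissibility involves no other elements of $F$. By Lemma~\ref{lem:bounded}, its quantifiers over $F$ can therefore be restricted to quotients of polynomials in $u,v$ of computably bounded degree. An equation between such quotients says that $f$ divides a polynomial of bounded degree. Thus admissibility is expressed by an $\calL$-formula in the coefficients of the problem, computable from $N$.

Let $T$ consist of the axioms for marked fields and, for each $N$, the sentence saying that every admissible problem of size at most $N$ has a solution.
\end{proof}

\subsection{Normal form}

\begin{prop}\label{prop:elementary}
Let $K,K'\models T$. Every $\calL$-isomorphism between countable, relatively algebraically closed subfields of $K$ and $K'$ containing $k$ is partial elementary. Hence $T$ is complete and decidable.
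\end{prop}

\begin{proof}
We may assume that $K$ and $K'$ are $\aleph_1$-saturated. We show that these isomorphisms form a back-and-forth system. Identify the domain and range of one of them with a marked field $A$. Given $c\in K\setminus A$, let $E$ be the relative algebraic closure of $A(c)$ in $K$.

Take a copy of $E$ that is linearly disjoint from $K'$ over $A$. By Lemma~\ref{lem:amalg}, the field $EK'$ is a marked extension of both $E$ and $K'$, and it has transcendence degree one over $K'$. By genericity, the quantifier-free $\calL^+$-type of $E$ over $A$ is finitely satisfiable in $K'$. By saturation, there is an $\calL^+$-embedding $E\to K'$ over $A$. Its image is relatively algebraically closed, because it preserves the root predicates and their negations. The other direction is symmetric.

Taking $A=k$ shows that $T$ is complete. Decidability follows from Proposition~\ref{prop:axioms}.
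\end{proof}

This and Proposition~\ref{prop:X} give (P1). Call a formula \textbf{basic} if it has the form
\[
\exists y_1\dots y_r\ \Bigl(\psi(\bar x,\bar y)\wedge\bigwedge_{j=1}^r\bigl(Q_j(\bar x,y_j)=0\wedge\lambda_j(\bar x)\neq0\bigr)\Bigr).
\]
Here $r\geq0$, the formula $\psi$ is a quantifier-free $\calL$-formula, and $Q_j\in k[\bar x][y_j]$ has positive degree in $y_j$ and leading coefficient $\lambda_j$.

\begin{cor}\label{cor:normal}
Modulo $T$, every $\calL$-formula is equivalent to a Boolean combination of basic formulas.
\end{cor}

\begin{proof}
By compactness, it suffices to show that two tuples $\bar a,\bar a'$ in models of $T$ that satisfy the same basic formulas have the same type. Let $A$ and $A'$ be the relative algebraic closures of $k(\bar a)$ and $k(\bar a')$. For each $e\in A$, fix $Q_e\in k[\bar x][y]$ such that $Q_e(\bar a,e)=0$ and the leading coefficient does not vanish at $\bar a$.

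Each finite part of the quantifier-free $\calL$-type of $A$ over $\bar a$ is realized over $\bar a'$, with $e$ sent to one of the finitely many roots of $Q_e(\bar a',y)$. K\"onig's lemma gives an $\calL$-embedding $A\to A'$ taking $\bar a$ to $\bar a'$. By symmetry there is one in the other direction. An embedding of an algebraic extension into itself over the base field is onto, so both are isomorphisms. Now apply Proposition~\ref{prop:elementary}.
\end{proof}

\section{\'Ez fields}

\subsection{An \'ez model of $T$}

We first prove (P2).

\begin{prop}\label{prop:ez}
If $K\models T$ and $X_K=B(K)$, then the field $K$ is \'ez.
\end{prop}

\begin{proof}
Each box is open, so $X_K$ is open. By Proposition~\ref{prop:X}, the set $X_K$ is therefore clopen, and $K$ is large.

Let $D\subseteq K^m$ be definable. We claim that every integral subvariety $W$ of $\A^m$ has a dense open subvariety $W'$ such that $D\cap W'(K)$ is clopen in $W'(K)$. The sets $D$ with this property form a Boolean algebra. By Corollary~\ref{cor:normal}, we may therefore assume that $D$ is defined by a basic formula, with parameters substituted for some of its free variables.

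Let $Z\subseteq W\times\A^r$ be the reduced subvariety given by the conditions $Q_j=0$ and $\lambda_j\neq0$. The projection $\pi\colon Z\to W$ is quasi-finite. Since the characteristic is zero, we may shrink $W$ so that $W$ is smooth and $\pi$ is finite \'etale, with $Z$ possibly empty. Shrinking further, we may assume that each polynomial equation in $\psi$ holds either everywhere or nowhere on each component of $Z$.

Each atomic subformula of $\psi$ now defines a clopen subset of $Z(K)$. For equations this holds by the choice of $W$. An instance of $X$ defines the preimage of $X_K$ under a morphism $Z\to\A^2$. So $\psi$ defines a clopen set $Y\subseteq Z(K)$, and $D\cap W(K)=\pi(Y)$ is clopen by Lemma~\ref{lem:clopen}. This proves the claim.

By Noetherian induction, $\A^m$ is a finite union of subvarieties $W_j$ such that $D\cap W_j(K)$ is open in $W_j(K)$. Each $D\cap W_j(K)$ is then a definable open subset of the Zariski closed set $\overline{W_j}(K)$. Hence $D$ is \'ez.
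\end{proof}

Next we prove (P3). A formula mentions only finitely many of the constants $\alpha_n,c_n$, so a pair that satisfies it can be placed in a box whose constants are not yet in use.

\begin{prop}\label{prop:omit}
There is a countable $K\models T$ with $X_K=B(K)$.
\end{prop}

\begin{proof}
We must omit the partial type
\[
\{X(x_1,x_2)\}\cup\{(x_1,x_2)\notin B_i: i\geq1\}.
\]
Let $M\models T$, let $(a,b)\in X_M$, and let $\theta(x_1,x_2)$ be an $\calL$-formula true of $(a,b)$. By the omitting types theorem, it suffices to show that $\theta$ is satisfied by a point of some box in some model of $T$.

By Proposition~\ref{prop:elementary} and compactness, there are a tuple $\bar e$ from $M$ and a conjunction $\delta$ of $\calL^+$-literals such that
\[
M\models\delta(a,b,\bar e)\qquad\text{and}\qquad T\vdash\delta(x_1,x_2,\bar y)\rightarrow\theta(x_1,x_2).
\]
We may assume that $X(x_1,x_2)$ is one of the literals. Enlarge $\bar e$ so that it contains a root for each positive root literal, and square roots of $H_0(a')$ and $H_0(b')$ for each positive literal $X(a',b')$.

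Choose an odd $n=2i-1$ so large that $k_n$ contains the constants of $\delta$ and the ideal of $(a,b,\bar e)$ over $k$ is generated by polynomials over $k_n$. Put $L=k_n(a,b,\bar e)$. Then $L/k_n$ is regular, and the elements $\alpha_j,c_j$ with $j\geq n$ are algebraically independent over $L$. Define
\[
F=Lk(y,y'),\qquad\text{where } y^2=H_n(a)\text{ and }(y')^2=H_{n+1}(b).
\]

\medskip
\noindent\textbf{The extension $F/k$ is regular.}
Recall that $a,b\notin k$. The roots of $H_n$ are simple and transcendental over $k_n$. By Lemma~\ref{lem:simple}, applied to $k_{n+1}$ and $L$ over $k_n$, the element $H_n(a)$ is not a square in $k_{n+1}^{\alg}L$. Hence $L'=Lk_{n+1}(y)$ is regular over $k_{n+1}$. The same argument shows that $L''=L'k_{n+2}(y')$ is regular over $k_{n+2}$. The remaining generators of $k$ are algebraically independent over $L''$, so $F=L''k$ is regular over $k$.

\medskip
\noindent\textbf{The sets $S_j(F)$.}
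We have
\[
c_n=\frac{y^2}{h_n(a-\alpha_n)},\qquad c_{n+1}=\frac{(y')^2}{h_{n+1}(b-\alpha_{n+1})}.
\]
So $F$ is purely transcendental over $L$, with free generators $\alpha_n,y,\alpha_{n+1},y'$ and $\alpha_j,c_j$ for $j\geq n+2$. By Lemma~\ref{lem:S}, we have $S_j(F)=S_j(L)$ for $j<n$, and $S_j(F)=\emptyset$ for $j\geq n+2$.

Let $x\in S_n(F)$. Then $x$ is the first coordinate of an $F$-point on the curve
\[
z^2=h_n(a-\alpha_n)\,h_n(x-\alpha_n).
\]
This curve has positive genus and is defined over $L(\alpha_n)$, over which $F$ is purely transcendental. So the point is defined over $L(\alpha_n)$. Lemma~\ref{lem:rigid}, with $s=a-\alpha_n$, gives $x=a$. Thus $S_n(F)=\{a\}$, and in the same way $S_{n+1}(F)=\{b\}$. As $a,b\in S_0(L)$, we obtain
\[
B_i(F)=\{(a,b)\},\qquad B(F)=\{(a,b)\}\cup\bigcup_{j<i}B_j(L).
\]

\medskip
\noindent\textbf{Marking $F$.}
Set $X_F=X_M\cap S_0(L)^2$. The description of $B(F)$ gives (A1). For (A2), note that $S_0(F)=S_0(L)\subseteq S_0(M)$, and that an element of $L$ that is a square in $F$ is already a square in $L$, and hence in $M$. So $F$ is a marked field.

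We check that $F\models\delta(a,b,\bar e)$. The equations and inequations hold in $L$. The positive root literals and positive $X$-literals hold by the choice of $\bar e$. The negative $X$-literals hold because $X_F\subseteq X_M$. The negative root literals hold because $L\subseteq M$ and $L$ is relatively algebraically closed in $F$.

In a generic marked extension of $F$, the pair $(a,b)$ therefore satisfies $\theta$ and lies in $B_i$.
\end{proof}

\subsection{Main Result}

\begin{prop}\label{prop:bad}
Let $K^*\models T$ be $\aleph_1$-saturated. There is $b\in K^*$ such that the fiber
\[
D=\{a\in K^*:(a,b)\in X_{K^*}\}
\]
is infinite, closed, and has empty interior.
\end{prop}

\begin{proof}
The element $s$ of Lemma~\ref{lem:pair} lies in $S_0$ and in no $S_n$ with $n\geq1$. By genericity and saturation, there is
\[
b\in S_0(K^*)\setminus\bigcup_{n\geq1}S_n(K^*).
\]
The fiber $D$ is closed by Proposition~\ref{prop:X}. By Lemma~\ref{lem:pair}, it acquires a new element in a marked extension of transcendence degree one. By genericity it is therefore infinite.

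Let $f\colon V\to\A^1$ be an \'etale morphism over $K^*$ with $V(K^*)\neq\emptyset$. We must show that $f(V(K^*))\not\subseteq D$. We may replace $V$ by an integral affine open neighborhood of one of its $K^*$-points. Let $F=K^*(V)$, marked by $X_F=X_{K^*}\cup B(F)$ as in Lemma~\ref{lem:point}, and let $\xi\in V(F)$ be the generic point.

Since $f$ is nonconstant, $f(\xi)\notin K^*$, so $(f(\xi),b)\notin X_{K^*}$. By Lemma~\ref{lem:S}(1), the element $b$ lies in no $S_n(F)$ with $n\geq1$, so $(f(\xi),b)\notin B(F)$. Thus $(f(\xi),b)\notin X_F$. By genericity, there is $v\in V(K^*)$ with $f(v)\notin D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $K$ be the underlying field of the model given by Proposition~\ref{prop:omit}. It is \'ez by Proposition~\ref{prop:ez}. Its theory is a reduct of $T$, and so is decidable by Proposition~\ref{prop:elementary}.

Let $K^*$ be an $\aleph_1$-saturated elementary extension of the field $K$. Since $k$ is countable and $X$ is definable in the field over $k$, the field $K^*$ expands to an $\aleph_1$-saturated model of $T$ with the same definable sets. Proposition~\ref{prop:bad} now gives (2). An infinite \'ez subset of the line has nonempty interior, so $K^*$ is not \'ez.

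The field $K^*$ is large by Proposition~\ref{prop:X}, and it is decidable because $K^*\equiv K$. By \cite[Theorem~D]{WY}, every \'ez field is algebraically bounded. This property passes from $K$ to $K^*$. Indeed, for each ring formula it bounds the size of the finite fibers in $K$, and the same bound then holds in $K^*$. The statement that given polynomials cover the fibers of at most that size is first order.

Finally, suppose that $E$ is a proper infinite definable subfield of $K^*$, and choose $c\in K^*\setminus E$. Then $(x,y)\mapsto x+cy$ is a definable injection of $E^2$ into $K^*$. But $E^2$ is Zariski dense in the plane, and in an algebraically bounded field definable bijections preserve the dimension of the Zariski closure \cite{vdD}. This is a contradiction.
\end{proof}

\begin{cor}
The class of \'ez fields is not closed under elementary extensions, and hence not under elementary equivalence.
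\end{cor}

\end{document}
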